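\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Non-perturbative calculation of spectral correlation functions for noisy chaotic maps in the unitary symmetry class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Novaes showed that, when time-reversal symmetry is broken, the off-diagonal periodic-orbit contributions to the non-oscillatory parts of all spectral correlation functions cancel in every order of perturbation theory. We go beyond perturbation theory for quantum maps of dimension $N$ that are randomly scrambled within phase-space cells, assuming only that the classical motion between the cells is mixing. We prove that the cancellation holds at finite $N$, with an error exponentially small in the smaller of the shortest period and the distance from the Heisenberg time. We also obtain all correlation functions, including their oscillatory parts and finite-size corrections, with an error exponentially small in $N$. The new ingredient is an exponential bound on the averaged characters of the evolution operator.
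\end{abstract}

\maketitle

\section{Introduction}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{bgs}, a quantum system with chaotic classical dynamics has the local spectral statistics of random matrix theory (RMT). For a quantum map without time-reversal symmetry, the relevant ensemble is the circular unitary ensemble (CUE).

The semiclassical explanation rests on correlations between periodic orbits. For the two-point function it began with the diagonal approximation \cite{berry}, and was carried to the first correction in \cite{sr} and to all orders in \cite{all}. The oscillatory terms were reached with a resummation of Riemann--Siegel type \cite{osc}. Higher correlation functions were treated in the diagonal approximation in \cite{nm}, and their diagrammatic rules were found in \cite{mn1}. M\"uller and Novaes \cite{mn2} then showed that in the unitary class all off-diagonal contributions to the non-oscillatory parts cancel. A recent review is \cite{review}.

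This cancellation concerns a formal series. It gives no bound on the remainder and does not reach the oscillatory terms. It also leaves out the corrections from finite mixing times \cite{km,aa,bk,ws} and finite Ehrenfest times \cite{ehr}. Sigma models \cite{zirn,graphs} give access to such effects through saddle-point and zero-mode approximations. Universality has been proved for random band matrices \cite{band}, as a statement about the limit of large dimension.

Here we treat all correlation functions at finite dimension $N$, with exponentially small errors. Following Zirnbauer \cite{zirn}, we average a quantum map over noise. For the form factor of the resulting ensemble we prove
\be\label{intro}
|K(t)-\min(t,N)|\le 3(2t+1)^{4B+2}\,e^{-c\min(t,\,|t-N|,\,N)},
\ee
where $B$ is the number of phase-space cells and $c>0$ depends only on $B$ and on the classical mixing between cells. Equation (\ref{cancel}) below is the corresponding form of the M\"uller--Novaes cancellation for every correlation function. Equation (\ref{full}) gives the complete correlation functions, with no assumption of Riemann--Siegel type. We know of no earlier result of this accuracy for maps with a general mixing dynamics.

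The method is an expansion in characters of $U(N)$. Such expansions are familiar for the CUE itself \cite{ds,bg}, and averaged characters have been estimated for words in Haar unitaries \cite{words}. What is new is the bound (\ref{main}), which shows that for a noisy map they decay exponentially.

\section{Semiclassical diagrammatic rules}

Let $U$ be a random $N\times N$ unitary matrix with eigenphases $\theta_j$. Its $n$-point correlation function is defined by
\be
\Big\langle\sum\nolimits'\phi(\theta_{j_1},\dots,\theta_{j_n})\Big\rangle=\int\phi\,\R_n\,d\theta ,
\ee
where the primed sum runs over distinct indices and $d\theta=\prod_l d\theta_l/2\pi$. Equivalent information is contained in the averages of products of traces. The simplest is the form factor $K(t)=\langle|\tr U^t|^2\rangle$. For the CUE it equals $\min(t,N)$, so $N$ is the Heisenberg time.

Consider a product of $n=J+J'$ traces with positive periods,
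\be\label{f}
f=\prod_{j=1}^{J}\tr U^{t_j}\prod_{k=1}^{J'}\tr U^{-s_k},\qquad \sum_jt_j=\sum_ks_k=T.
\ee
Semiclassically, each trace is a sum over periodic orbits. Pairing identical orbits gives, for long periods,
\be\label{diag}
f_{\rm diag}=\delta_{JJ'}\sum_{\sigma\in S_J}\prod_j t_j\,\delta_{t_j,s_{\sigma(j)}}.
\ee
The other correlated sets of orbits consist of links joined at encounters. In \cite{mn2} the resulting diagrams are generated by the Wick expansion of
\be\label{MN}
\int dZ\,\exp\Big(-\sum_{q\ge1}\tr\big[X(ZZ^\dag)^q-(Z^\dag Z)^qY\big]\Big),
\ee
where the diagonal matrices $X$ and $Y$ contain replicas of the energies. In the time domain, the result of \cite{mn2} says that the formal power series of $\langle f\rangle-f_{\rm diag}$ in $t_j/N$ and $s_k/N$ vanishes. We will bound this difference itself.

\section{Correlation functions and characters}\label{chars}

The irreducible representations of $U(N)$ are labelled by integers $\mu_1\ge\dots\ge\mu_N$. We write $|\mu|=\sum_j|\mu_j|$ and call $\mu$ neutral if $\sum_j\mu_j=0$. Weyl's formula for the character is
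\be
\chi_\mu=\Delta_\xi/\Delta_{\xi^0},\qquad \Delta_\xi=\det(e^{i\xi_j\theta_k}),\qquad \xi_j=\mu_j+N-j,\quad \xi^0_j=N-j .
\ee
We view the $\xi_j$ as levels occupied by $N$ fermions. The ground state $\mu=0$ fills the levels $0,\dots,N-1$. Any other state has $r$ particles outside this range and $r$ holes inside it, and we call $r$ its rank.

The positive and negative entries of $\mu$ define two partitions, and we write $\mu=[\alpha,\beta]$. Then $r=d_\alpha+d_\beta$, where $d_\alpha$ is the side of the largest square in the Young diagram of $\alpha$. In particular, a neutral $\mu\ne0$ has $r\ge2$.

Multiplication by a trace moves one fermion: $\tr U^t\,\Delta_\xi=\sum_j\Delta_{\xi+te_j}$. A product $f$ of $n$ traces with exponents $t_1,\dots,t_n$ of either sign is therefore a sum of at most $N^n$ characters with signs. Hence
\be\label{expand}
\langle f\rangle=\sum_\mu f_\mu w_\mu,\qquad w_\mu=\langle\chi_\mu(U)\rangle,\qquad f_\mu=\langle f\bar\chi_\mu\rangle_{\rm CUE},\qquad\sum_\mu|f_\mu|\le N^n .
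\ee
Only ranks $r\le n$ occur. Also $|\mu|\le\sum_l|t_l|$, because sorting the levels cannot increase their $\ell^1$ distance from $\xi^0$. The same statements hold for $f=\sum'e^{i(t_1\theta_{j_1}+\dots+t_n\theta_{j_n})}$. The term $\mu=0$ is the CUE result, and all deviations from RMT are contained in the other $w_\mu$.

As an example, take the form factor. One fermion is raised by $t$ and one is lowered by $t$. Moving the same fermion twice contributes $N$, and exchanging two fermions contributes $-\max(N-t,0)$. Every other non-zero term is neutral of rank two. It has particles at $N+k$ and $-1-k'$ and holes at $N-1-l>l'$, with $k+l=k'+l'$ and $|\mu|=2(k+l+1)$. The upper particle can come from either hole, and the two choices have opposite signs. Thus, exactly,
\be\label{Kexact}
K(t)=\min(t,N)+\sum_{\mu}(-1)^{l+l'}w_\mu\big(\delta_{t,k+l+1}-\delta_{t,N+k-l'}\big).
\ee

For general $n$, let $\mu$ have holes $h_1,\dots,h_r$ and particles $p_1,\dots,p_r$. Let $\xi'$ be $\xi^0$ with each $h_l$ replaced by $p_l$, and write $\Delta_\xi=\sigma_\mu\Delta_{\xi'}$ with $\sigma_\mu=\pm1$. By Weyl's integration formula, the coefficient of $\chi_\mu$ in $\sum'\phi$ is $\int\phi\,\R_n^\mu\,d\theta$. Here $\R_n^\mu$ is the integral of $\Delta_{\xi^0}\bar\Delta_\xi/(N-n)!$ over the last $N-n$ angles. Laplace expansion gives
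\be
\R_n^\mu=\sigma_\mu\sum_I\det(e^{i\xi^0_j\theta_k})_{j\in I,\,k\le n}\,\det(e^{-i\xi'_j\theta_k})_{j\in I,\,k\le n},
\ee
where $I$ runs over the sets of $n$ indices that include the $r$ replaced ones. By the Cauchy--Binet formula,
\be\label{Rmu}
\R_n^\mu=\sigma_\mu\,[z_1\cdots z_r]\det\Big(\sum_{m=0}^{N-1}e^{im(\theta_j-\theta_k)}+\sum_{l=1}^r z_l\,e^{i(h_l\theta_j-p_l\theta_k)}\Big)_{j,k\le n},
\ee
where the square brackets extract a coefficient. For $\mu=0$ this is the CUE determinant. In general $|\R_n^\mu|\le{\rm const}_n\,N^{n-r}$, and $\R_n^\mu=0$ for $r>n$.

We also need two known facts. First, a CUE average of a product of traces with degree at most $N$ in each of $U$ and $U^\dag$ can be computed by treating the $\tr U^k$, $k\ge1$, as independent complex Gaussians of variance $k$ \cite{ds}. Second, Koike's formula \cite{koike} expresses the characters through skew Schur functions,
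\be\label{koike}
\chi_{[\alpha,\beta]}(U)=\sum_\gamma(-1)^{|\gamma|}s_{\alpha/\gamma}(U)\,s_{\beta/\gamma'}(U^\dag),
\ee
with $\gamma'$ the transposed partition. A neutral character with $|\mu|=2m$ is thus a polynomial in $\tr U^{\pm1},\dots,\tr U^{\pm m}$, of degree at most $m$ in each of $U$ and $U^\dag$.

\section{The matrix model}

\subsection{Definition}

Split $\mathbb C^N$ into $B$ coordinate subspaces of dimension $M=N/B$, called cells, with projectors $\pi_a$. Let $\G=U(M)^B$ be the group of block-diagonal unitary matrices. The model is
\be\label{model}
U=Su ,
\ee
where $S$ is any fixed unitary matrix and $u$ is Haar distributed in $\G$. The classical dynamics is the Markov chain with the doubly stochastic matrix
\be
P_{ab}=\frac1M\tr(\pi_aS\pi_bS^\dag).
\ee
Our only dynamical assumption is that this chain is mixing: for some integer $L\ge1$ and some $\kappa>0$,
\be\label{mix}
(P^L)_{ab}\ge\kappa\quad\text{for all }a,b .
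\ee
Since $\G$ contains the scalar phases, $w_\mu=0$ unless $\mu$ is neutral.

\subsection{Semiclassical interpretation}

This subsection connects the model with \cite{mn2}. It is not used in the proofs that follow.

Suppose that $S$ quantizes an area-preserving map and that the $\pi_a$ correspond to phase-space cells of equal area. The noise $u$ then scrambles each cell, and $P_{ab}$ approaches the fraction of cell $b$ that is mapped into cell $a$. If the map is mixing, (\ref{mix}) holds for large $N$ with $L$ and $\kappa$ independent of $N$.

Inserting $\sum_a\pi_a$ at each time step writes (\ref{f}) as a sum over closed sequences of cells, which are the periodic orbits. The Weingarten formula \cite{cs} averages over $u$ by matching the steps of the two sets of orbits. At fixed $T$ and $B$, a term has weight $O(M^{-T})$ and contains at most $T$ traces of words in $S$, $S^\dag$ and the $\pi_a$, each at most $M$ in modulus. Order $M^0$ is reached only if the orbits coincide in pairs. Up to $O(1/M)$, the $\tr U^t$ therefore have the moments of independent complex Gaussians of variance $t\tr P^t$. This is the diagonal approximation, and the other matchings describe encounters.

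The color-flavor transformation \cite{cf} collects all these terms in a matrix integral. For diagonal $D\times D$ matrices $x,y$ with entries of modulus less than one, and $M\ge2D$,
\be\label{cf}
\Big\langle\prod_{j=1}^D\frac{1}{\det(1-x_jU)\det(1-y_jU^\dag)}\Big\rangle\propto
\int\frac{\prod_a dZ_a\det(1-Z_a^\dag Z_a)^{M-2D}}{\det[1-(x\otimes S)\mathcal Z(y\otimes S^\dag)\mathcal Z^\dag]},
\ee
where $\mathcal Z=\sum_aZ_a\otimes\pi_a$ and $Z_a^\dag Z_a<1$. Restrict to uniform configurations $Z_a=Z$, put $x=e^{-X/N}$ and $y=e^{Y/N}$, and let $N\to\infty$. The integrand becomes that of (\ref{MN}), times a factor $\det(1-Z^\dag Z)^{-2BD}$ whose exponent vanishes in the replica limit. The diagrams of \cite{mn2} are thus those of the uniform mode. We will keep all modes.

Finally, let $1,\lambda_2,\dots,\lambda_B$ be the eigenvalues of $P$. By (\ref{koike}) and the Cauchy identities, the left side of (\ref{cf}) times $\prod_{j,k}(1-x_jy_k)$ generates the $w_\mu$. The Gaussian limit then gives
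\be\label{classical}
\sum_{\alpha,\beta}w_{[\alpha,\beta]}s_\alpha(x)s_\beta(y)=\prod_{j,k}\prod_{a=2}^B\frac1{1-\lambda_ax_jy_k}+O(1/M)
\ee
for each fixed coefficient. So the $w_\mu$ with small $|\mu|$ are governed by the decaying classical modes.

\subsection{Exponential decay of the characters}

We now prove a bound that is uniform in $\mu$, $N$ and $S$.

\medskip
\noindent{\bf Theorem.} {\it Assume (\ref{mix}). If $\mu\ne0$ has rank at most $r$ and $M\ge256\,rBL/\kappa^2$, then}
\be\label{main}
|w_\mu|\le3(|\mu|+1)^{r^2B}\,e^{-c\min(|\mu|,N)},\qquad c=\frac{\kappa^6}{2^{21}BL}.
\ee

Let $\mu$ be neutral, and let $\rho$ be the representation, acting on a space $V$ with inner product $(\cdot,\cdot)$. The average of $\rho(u)$ is the orthogonal projector $\Pi$ onto the $\G$-invariant vectors. Therefore
\be\label{trace}
w_\mu={\rm Tr}\,\T,\qquad \T=\Pi\rho(S)\Pi .
\ee
We will show that $\T$ has few non-zero eigenvalues and that all of them are small. The second property comes from the following statement.

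\medskip
\noindent{\bf Lemma.} {\it Let $A$ be an orthogonal projector on $\mathbb C^N$ with $\tr(\pi_aA)\ge\eta M>0$ for all $a$, and let $M\ge64\,rB/\eta^2$. Let $v\in V$ be a unit vector invariant under $\G$. Let $v'\in V$ be a unit vector invariant under the unitary group of the range of $A$. Then}
\be\label{lemma}
|(v',v)|\le2\exp\Big(-\frac{\eta^6\min(|\mu|,N)}{2^{15}B}\Big).
\ee

The idea is that $v'$ is annihilated by the Casimir operator of its symmetry group, whereas this operator is large on all vectors that are nearly $\G$-invariant.

\subsubsection{Casimir operators}

For a complex matrix $X$ let $\hat X$ be the corresponding generator in $V$, and put $E_{ij}=\hat e_{ij}$ for the matrix units $e_{ij}$. Since $V$ embeds in a product of $|\mu|$ copies of $\mathbb C^N$ and its dual, $\|\hat X\|\le|\mu|\,\|X\|$. The Casimir operator $\sum_{ij}E_{ji}E_{ij}$ has the value
\be
C_\mu=\sum_i\mu_i^2+\sum_{i<j}(\mu_i-\mu_j).
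\ee
It satisfies
\be\label{sizes}
C_\mu\ge N|\mu|/2,\qquad |\mu|^2\le4rC_\mu .
\ee
The first inequality follows from $\sum_j|\mu_i-\mu_j|\ge N|\mu_i|$, which holds by neutrality. For the second, at most $r$ entries of $\mu$ exceed $r$ in modulus, so $|\mu|\le\sqrt{rC_\mu}+rN$. Multiplying by $|\mu|$ gives $|\mu|^2\le|\mu|\sqrt{rC_\mu}+2rC_\mu$, and hence $|\mu|\le2\sqrt{rC_\mu}$.

Collect the generators in the Hermitian operator $\E=\sum_{ij}e_{ij}\otimes E_{ji}$ on $\mathbb C^N\otimes V$. From now on $\tr$ denotes the trace over $\mathbb C^N$ only. Then
\be\label{Eprop}
\tr(X\E)=\hat X,\qquad \tr\E^2=C_\mu,\qquad [\hat X,\E]=[\E,X].
\ee
The Casimir operator of $\mathbb C^N\otimes V$ equals $N+C_\mu+2\E$, and the components of this space have highest weights $\mu+e_i$. The eigenvalues of $\E$ are thus among the numbers $\mu_i+1-i$, and
\be
\|\E\|\le\Lambda:=N+\sqrt{C_\mu}.
\ee

Define the operators $Q(A,A')=\tr(A\E A'\E)$ on $V$. They are bilinear in $A$ and $A'$, and they are non-negative when $A,A'\ge0$. For a projector $A$, the operator $Q(A,A)$ is the Casimir operator of the unitary group of its range. The Casimir operator of $\G$ is
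\be
C_\G=\sum_Y\hat Y^\dag\hat Y=\sum_Y\hat Y\hat Y^\dag ,
\ee
where $Y$ runs over the $e_{ij}$ with $i$ and $j$ in the same cell.

\subsubsection{Averaging over cells}

Let $A_0=M^{-1}\sum_a\tr(\pi_aA)\,\pi_a$ be the cell average of $A$. We show that $A$ can be replaced by $A_0$ inside $Q$ when $C_\G$ is small. In this step $A$ and $A'$ are any Hermitian matrices of norm at most one.

Put $F=\E A'\E$ and $O_Y=\tr(Y^\dag AF)$. By (\ref{Eprop}), $[\hat Y,F]=[F,Y]+\E[Y,A']\E$. We also have
\be
\sum_YYY^\dag=M,\qquad\sum_YY^\dag AY=MA_0,\qquad\sum_Y\tr(Y^\dag XYX')=\sum_a\tr(\pi_aX)\tr(\pi_aX'),
\ee
where $X$ and $X'$ may have operator entries. Combining these relations gives the identity
\be\label{ward}
\sum_Y[\hat Y,O_Y]=M\,Q(A-A_0,A')+\sum_a\Big(\widehat{\pi_aA}\;\widehat{\pi_aA'}-\widehat{A'\pi_aA}\;\widehat{\pi_a}\Big).
\ee

The last sum has norm at most $2B|\mu|^2$. To bound the left side, let $\psi\in V$ be a unit vector. For $Y=e_{ij}$ we have $O_Y=(AF)_{ij}$ and $O_Y^\dag=(FA)_{ji}$. Both $\sum_Y\|O_Y\psi\|^2$ and $\sum_Y\|O_Y^\dag\psi\|^2$ are therefore at most $(\psi,\tr F^2\,\psi)$. This is at most $\Lambda^2C_\mu$, since $F^2\le\Lambda^2\E^2$. The Cauchy--Schwarz inequality now yields
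\be\label{eps}
|(\psi,Q(A-A_0,A')\psi)|\le\varepsilon(\psi):=\frac2M\Big(\Lambda\sqrt{C_\mu\,(\psi,C_\G\psi)}+B|\mu|^2\Big).
\ee

The same bound holds for the second argument of $Q$. To see this, apply (\ref{eps}) to the representation $g\mapsto\rho(\bar g)$. It has generators $-E_{ji}$ in place of $E_{ij}$, which turns $Q(A,A')$ into $Q(A'^T,A^T)$ and leaves $C_\mu$, $|\mu|$ and $C_\G$ unchanged.

For the projector of the Lemma, $A_0\ge\eta$ and so $Q(A_0,A_0)\ge\eta^2C_\mu$. Replacing the two arguments in turn, we find for $H=Q(A,A)$ that
\be\label{lower}
(\psi,H\psi)\ge\eta^2C_\mu-2\varepsilon(\psi).
\ee

\subsubsection{Proof of the Lemma}

Decompose $V$ into irreducible representations of $\G$, with highest weights $\nu\in\mathbb Z^N$. Let $V_j$ be the sum of the components with $|\nu|\le j$, so that $v\in V_0$. On $V_j$ we have $C_\G\le j(M+j)$. Tensoring with $\mathbb C^N$ or its dual changes one entry of $\nu$ by one. Each $E_{ik}$ therefore maps $V_j$ into $V_{j+2}$, and $H$ maps $V_j$ into $V_{j+4}$.

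Choose
\be
j=\Big\lfloor\frac{\eta^4\min(|\mu|,N)}{2^{12}B}\Big\rfloor\le M .
\ee
From $\Lambda^2\le4\max(N^2,C_\mu)$ and (\ref{sizes}) we get $C_\mu/\Lambda^2\ge\min(|\mu|,N)/(8N)$. Hence $j/M\le\eta^4C_\mu/(512\Lambda^2)$. For a unit vector $\psi\in V_j$ it follows that
\be
2\varepsilon(\psi)\le4\Lambda\sqrt{\frac{2jC_\mu}{M}}+\frac{16rBC_\mu}{M}\le\frac{\eta^2C_\mu}4+\frac{\eta^2C_\mu}4 .
\ee
We also have $0\le H\le Q(1,1)=C_\mu$. By (\ref{lower}), the compression of $1-H/C_\mu$ to $V_j$ thus has its spectrum in $[0,1-\eta^2/2]$.

We finish with the polynomial argument used to show that inverses of band matrices decay exponentially \cite{dms}. Apply $1-H/C_\mu$ to $v$ a total of $q=\lfloor j/4\rfloor$ times. The vector never leaves $V_j$, so its norm shrinks by a factor $1-\eta^2/2$ or less at each step. Since $Hv'=0$,
\be
|(v',v)|=\big|\big(v',(1-H/C_\mu)^qv\big)\big|\le(1-\eta^2/2)^q .
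\ee
This implies (\ref{lemma}).

\subsubsection{Proof of the Theorem}

Writing the inner projectors in $\T^L$ as averages gives
\be
\T^L=\langle\Pi\rho(g)\Pi\rangle,\qquad g=Su_1Su_2\cdots u_{L-1}S,
\ee
with independent Haar matrices $u_l\in\G$. Every vector in the range of $\rho(g)\Pi$ is invariant under the unitary group of the range of $A=g\pi_1g^\dag$. The Lemma therefore bounds $\|\Pi\rho(g)\Pi\|$ whenever all the numbers $\Phi_a=\tr(\pi_aA)/M$ are bounded below.

The average of $uXu^\dag$ is $X_0$, so $\langle\Phi_a\rangle=(P^L)_{a1}\ge\kappa$. To control the fluctuations we use Corollary 17 of \cite{meckes}. It concerns a real function of independent Haar matrices in $U(M)$ that has Lipschitz constant $\Gamma$ for the $\ell^2$ sum of the Hilbert--Schmidt distances. Such a function falls below its mean by $s$ or more with probability at most $e^{-Ms^2/12\Gamma^2}$.

For $\Phi_a=\|\pi_ag\pi_1\|_{\rm HS}^2/M$ we can take $\Gamma^2=4L/M$. The probability that some $\Phi_a$ is less than $\kappa/2$ is then at most
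\be
Be^{-\kappa^2M^2/192L}\le Be^{-BM}\le e^{-M}.
\ee
On this event we use $\|\Pi\rho(g)\Pi\|\le1$. Otherwise the Lemma applies with $\eta=\kappa/2$. Together these give $\|\T^L\|\le3e^{-cL\min(|\mu|,N)}$, so every eigenvalue of $\T$ has modulus at most $3e^{-c\min(|\mu|,N)}$.

It remains to count the invariant vectors. The space $V$ is contained in the product of the representation $\alpha$ and the dual of the representation $\beta$. By Pieri's rule, $\alpha$ is contained in a product of $d_\alpha$ symmetric and $d_\alpha$ exterior powers of $\mathbb C^N$, and likewise for $\beta$.

By the first fundamental theorem of invariant theory \cite{gw}, the $\G$-invariants of the whole product are spanned by products of $|\mu|/2$ contractions. Each contraction joins one of the $2d_\alpha$ factors to one of the $2d_\beta$ dual factors within one of the $B$ cells. There are thus at most $4d_\alpha d_\beta B\le r^2B$ kinds of contraction. Because the factors are symmetric or antisymmetric, a product is determined up to sign by the number of contractions of each kind. The range of $\Pi$ therefore has dimension at most $(|\mu|+1)^{r^2B}$. With (\ref{trace}), this proves the Theorem.

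\subsection{Recovering the RMT result}

Throughout this subsection we assume (\ref{mix}) and $M\ge256\,nBL/\kappa^2$, where $n$ is the order of the correlation function.

We begin with the form factor. At most $t^2$ terms contribute to (\ref{Kexact}), because the two fermions must come from the $t$ highest and the $t$ lowest levels. All of them have $|\mu|\le2t$. The first Kronecker delta requires $|\mu|=2t$, and the second requires $|\mu|>2|k-l'|=2|t-N|$. Inserting (\ref{main}) with $r=2$ proves (\ref{intro}) for every $t\ge1$.

For fixed $B$, $L$ and $\kappa$, the ramp and the plateau are thus exact up to exponentially small terms, out to exponentially long times. Deviations are confined to short times and to the vicinity of the Heisenberg time. Each $w_\mu$ appears in (\ref{Kexact}) once in each of these regions, with opposite signs. This is an exact form of the compensation between the two regions discussed in \cite{aa,ws}.

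Now take the general product (\ref{f}) with $T<N$, and let $t_*$ be the smallest of its periods. The Gaussian rule of Sec.~\ref{chars} gives $f_0=f_{\rm diag}$. Consider a neutral $\mu\neq0$ with $|\mu|=2m$, where $m<t_*$ and $m\le N-T$. The Gaussian rule also applies to $f\bar\chi_\mu$, and by (\ref{koike}) the two factors depend on disjoint sets of Gaussian variables. Therefore
\be
f_\mu=\langle f\rangle_{\rm CUE}\,\langle\bar\chi_\mu\rangle_{\rm CUE}=0 .
\ee
All remaining $\mu\ne0$ in (\ref{expand}) satisfy $2\min(t_*,N-T)\le|\mu|\le2N$. We conclude that
\be\label{cancel}
|\langle f\rangle-f_{\rm diag}|\le3N^n(2N+1)^{n^2B}\,e^{-c\min(t_*,\,N-T)} .
\ee

This is the cancellation of \cite{mn2} as an inequality at finite $N$. When the scaled periods stay away from zero and $T/N$ stays below one, the sum of all off-diagonal contributions is exponentially small in $N$. In particular, it has no term of any order in $t_j/N$, $s_k/N$ or $1/N$.

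The oscillatory parts need no further argument. Let $\phi$ be a trigonometric polynomial whose frequencies satisfy $\sum_l|t_l|\le T$, with $T$ now arbitrary. Let $\|\phi\|$ be the sum of the moduli of its Fourier coefficients. For any $0\le\ell\le N$, Eqs.~(\ref{expand}) and (\ref{main}) give
\be\label{full}
\Big|\int\phi\,\Big(\R_n-\sum_{|\mu|\le\ell}w_\mu\R_n^\mu\Big)d\theta\Big|\le3N^n(T+1)^{n^2B}\,e^{-c\ell}\,\|\phi\| ,
\ee
with the explicit determinants (\ref{Rmu}).

Keep $B$, $L$ and $\kappa$ fixed. For $\ell=N$ the error in (\ref{full}) is exponentially small in $N$ as long as $T\le e^{cN/2n^2B}$, which resolves distances exponentially smaller than the level spacing. For $T$ polynomial in $N$, an error smaller than any given power of $N$ is already reached with $\ell$ proportional to $\log N$. By (\ref{koike}), the coefficients $w_\mu$ that are then needed involve only traces of length at most $\ell/2$. Their limiting values are given by (\ref{classical}).

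Universality follows with a rate. Let $\varphi$ be a Schwartz function on $\mathbb R^n$ with compactly supported Fourier transform, and let $\phi$ be the periodization of $\varphi(N\theta/2\pi)$. Then $T=O(N)$ and $\|\phi\|=O(1)$, and we use (\ref{full}) with $\ell=N$.

The number of $\mu$ with rank at most $n$ grows only polynomially with $|\mu|$. By (\ref{main}), the sum of their $|w_\mu|$ over $|\mu|\le N$ is thus bounded uniformly in $N$. Every neutral $\mu\ne0$ has rank at least two, so $N^{-n}\R_n^\mu=O(N^{-2})$. The CUE term also differs from its limit by $O(N^{-2})$ when integrated against $\varphi$. Hence, for every $n$,
\be\label{sine}
\int\phi\,\R_n\,d\theta=\int_{\mathbb R^n}\varphi(\epsilon)\det\Big(\frac{\sin\pi(\epsilon_j-\epsilon_k)}{\pi(\epsilon_j-\epsilon_k)}\Big)_{j,k\le n}d\epsilon+O(N^{-2}).
\ee

Because the constants in (\ref{intro}) and (\ref{cancel}) are explicit, these two bounds also allow the cells to shrink as $N$ grows. Suppose, for instance, that $\kappa=1/2B$, $L=O(\log B)$ and $B\le N^\gamma$ with $\gamma<1/8$. For times polynomial in $N$, both errors are smaller than any power of $N$ once the minimum in the exponent exceeds $B^8(\log N)^3$. The noise may therefore disappear in the classical limit.

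\section{Conclusions}

For quantum maps with noise inside phase-space cells, classical mixing implies that the averaged characters decay exponentially. This one estimate turns the perturbative cancellation of \cite{mn2} into a bound with exponentially small error. It also gives the oscillatory terms of all correlation functions, which that work left open, together with the corrections due to a finite mixing time.

The result has limits. It concerns an ensemble average and not an individual deterministic system. The constant $c$ is far from optimal, since (\ref{classical}) suggests that for $|\mu|\ll N$ the true rate is set by the largest decaying eigenvalue of $P$. We have also not treated systems with time-reversal symmetry. There the characters must be replaced by spherical functions, and the Lemma should be a useful starting point.

\end{document}
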